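\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Inviscid limit in discrete multi-scale dynamics: a short proof with uniform time grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the Mailybaev--Raibekas theorem on spontaneous stochasticity. The theorem concerns systems on a scale-invariant space-time lattice, regularized by small-scale noise. It states that, if the probability kernels for one turn-over time converge, then the whole solution converges in distribution to a process that solves the ideal equations and is Markov at integer times. Our argument follows the solution on a uniform time grid, where every step is made with the same kernel, and reduces the theorem to one induction. The deterministic limit theorem is a special case, and the renormalization group equation is a by-product.
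\end{abstract}

\section{Introduction}

In a scale-invariant system with geometrically decreasing turn-over times, a perturbation can travel from arbitrarily small scales to the largest one in finite time. Since the work of Lorenz~\cite{lorenz}, this mechanism has been associated with a finite predictability horizon in turbulence. It may keep the dynamics random after both viscosity and noise are removed, which is known as \textit{spontaneous stochasticity}; see \cite{bandak} for numerical evidence and \cite{eyink,cat} for solvable examples.

Mailybaev and Raibekas~\cite{MR} described this phenomenon for a class of discrete-time models in terms of a renormalization group (RG). Let $\Psi^{(N)}$ be the probability kernel that advances the system regularized at scale $2^{-N}$ by one large-scale turn-over time. These kernels form an orbit of an RG operator. The main theorem \cite[Theorem~2]{MR} is the implication
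\begin{equation}
\label{eq_main}
\Psi^{(N)} \to \Psi^\infty
\quad \Longrightarrow \quad
\mathcal{P}^{(N)} \to \mathcal{P}^\infty,
\end{equation}
where $\mathcal{P}^{(N)}$ is the joint distribution of the solution at all scales and times. The limit is supported on solutions of the ideal system, and its statistics are expressed through $\Psi^\infty$. A deterministic counterpart is given in \cite[Theorem~1]{MR}. (Statement numbers refer to the arXiv version.)

The original proof has several stages. The RG equation is derived for maps and transferred to kernels (Propositions~1 and 3 there). Integer times are treated by Karr's convergence theorem for Markov chains~\cite{karr}. A fractional time is reached through its binary expansion, with a different kernel for each digit (Propositions~8 and 9). Finally, the reader is asked to extend Karr's proof to the whole lattice. This last stage needs an argument, because binary expansions describe one time at a time. For example, they give the distributions at $t = 1/4$ and $t = 1/2$ in terms of the initial state, but not the dependence between the two. Later work on related models~\cite{M25,MM} refers to \cite{MR} for the general theory, and \cite[Theorem~2]{M25} again uses binary expansions.

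Here we replace all these stages by one observation. Any finite set of lattice times lies in a uniform grid with some step $2^{-m}$. On this grid, the scales larger than $2^{-m}$ are explicit functions of the past. The remaining scales are advanced at every step by the same kernel $\Psi^{(N-m+1)}$, up to an additive term that is also known from the past. Therefore, (\ref{eq_main}) follows by induction on the number of steps. The proof uses neither the RG equation nor Karr's theorem. The only results taken from outside are the portmanteau and Kolmogorov extension theorems.

The ingredients have known origins. The rescaling in Proposition~\ref{prop_step} is the symmetry exploited in \cite{MR}. Lemma~\ref{lem} is classical, and applying it step by step is the usual method for convergence of Markov chains, the subject of \cite{karr}. Our contribution is the reduction to uniform grids, which lets this method reach the whole lattice directly.

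Section~\ref{sec_model} recalls the model. Section~\ref{sec_reg} describes one step of a regularized solution, and Section~\ref{sec_main} proves the main theorem. In Section~\ref{sec_RG} we deduce the RG equation and the deterministic theorem. A brief discussion follows in Section~\ref{sec_disc}, and the Appendix covers general regularizations.

\section{Model}\label{sec_model}

Let $X$ be a complete separable metric space with continuous group operations, written additively, and let $f,g: X^2 \to X$ be continuous. We denote $\mathbb{N} = \{1,2,\ldots\}$, $\mathbb{N}_0 = \mathbb{N} \cup \{0\}$ and $\tau_n = 2^{-n}$. A variable $u_n(t) \in X$ is attached to each site of the lattice
\begin{equation}
\mathcal{L} = \{(n,t):\ n \in \mathbb{N},\ t \in \tau_n \mathbb{N}_0\},
\end{equation}
in which we include the initial time. Written forward in time, the equations of \cite{MR} are
\begin{equation}
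\label{eq_ideal}
u_n(t+\tau_n) = f\big(u_n(t),u_{n+1}(t)\big)+\gamma_n(t), \quad (n,t) \in \mathcal{L},
\end{equation}
where the contribution of the larger scale is
\begin{equation}
\label{eq_gamma}
\gamma_n(t) = \left\{\begin{array}{ll}
0, & t/\tau_n \textrm{ is even};\\[3pt]
g\big(u_{n-1}(t-\tau_n),u_n(t-\tau_n)\big), & t/\tau_n \textrm{ is odd}.
\end{array}\right.
\end{equation}
The initial and boundary conditions are
\begin{equation}
\label{eq_data}
u_n(0) = a_n, \quad n \in \mathbb{N}; \qquad u_0(t) = b_t, \quad t \in \mathbb{N}_0.
\end{equation}
Relations (\ref{eq_ideal})--(\ref{eq_data}) form the \textit{ideal system}, and any field in $X^{\mathcal{L}}$ that satisfies them is a \textit{weak solution}.

For $(m,t) \in \mathcal{L}$, we introduce two sequences in $X^{\mathbb{N}}$:
\begin{equation}
\label{eq_UY}
U_m(t) = \big(u_m(t),u_{m+1}(t),\ldots\big), \quad
Y_m(t) = U_m(t+\tau_m)-\big(\gamma_m(t),0,0,\ldots\big).
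\end{equation}
The first is the small-scale tail of the field. The second is the same tail one step later, with the contribution of the larger scale removed. The full state at time $t$ is $u(t) = U_{\kappa(t)}(t)$, where $\kappa(t)$ is the smallest $n$ with $(n,t) \in \mathcal{L}$.

Every countable product of copies of $X$ is given the metric $\sum_j 2^{-j}\min\{1,d_X(z_j,z'_j)\}$, which induces the product topology. By a \textit{test function} we mean a Lipschitz function of finitely many coordinates with values in $[-1,1]$. We will use the portmanteau theorem~\cite{bill}: weak convergence of probability measures $\nu_N \to \nu$ is equivalent to convergence of integrals of all bounded Lipschitz functions, and also to the inequality $\nu(F) \ge \limsup \nu_N(F)$ for all closed sets $F$. In a product space it suffices to integrate test functions, since setting all but finitely many coordinates to zero approximates a Lipschitz function uniformly. We will also use Kolmogorov's extension theorem~\cite{kall}: consistent finite-dimensional distributions define a unique probability measure on $X^{\mathcal{L}}$.

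\section{Regularized solutions}\label{sec_reg}

Let $x_0,x_1,\ldots$ be independent and identically distributed random variables in $X$.

\begin{definition}[\cite{MR}]
\label{def_reg}
The \textit{regularized solution} with cutoff $N \in \mathbb{N}$ satisfies (\ref{eq_ideal})--(\ref{eq_data}) for $n \le N$, while at smaller scales
\begin{equation}
\label{eq_noise}
u_{N+1}(j\tau_{N+1}) = x_j, \quad j \in \mathbb{N}_0; \qquad u_n(t) = 0, \quad n > N+1.
\end{equation}
Its distribution on $X^{\mathcal{L}}$ is denoted by $\mathcal{P}^{(N)}$, and the distribution of $u(\tau_1)$ by $\Psi^{(N)}(\cdot|a)$.
\end{definition}

Each variable of this solution is obtained in finitely many steps as a continuous function of the data and the noise. In particular, $\Psi^{(N)}$ is a probability kernel on $X^{\mathbb{N}}$. It depends on $a$ only through $a_1,\ldots,a_N$, and it does not depend on the boundary conditions because $\gamma_1(0) = 0$. The next statement shows that these kernels describe a step at any place of the lattice.

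\begin{proposition}
\label{prop_step}
Let $(m,t) \in \mathcal{L}$ and $N \ge m$. Under $\mathcal{P}^{(N)}$, the conditional distribution of $Y_m(t)$ given the variables $u_n(s)$ with $n \le N$ and $s \le t$ is
\begin{equation}
\label{eq_step}
\Psi^{(N-m+1)}\big(\cdot \,|\, U_m(t)\big).
\end{equation}
\end{proposition}

\begin{proof}
Set $M = N-m+1$ and $J = t/\tau_{N+1}$. For sites $(n,s)$ with $s \le \tau_1$, define
\begin{equation}
\label{eq_rescale}
\tilde{u}_n(s) = u_{n+m-1}(t+2\tau_m s),
\end{equation}
except that $\gamma_m(t)$ is subtracted at the single site $(1,\tau_1)$. Then $\tilde{u}(0) = U_m(t)$ and $\tilde{u}(\tau_1) = Y_m(t)$.

The subtraction gives $\tilde{u}_1(\tau_1) = f(\tilde{u}_1(0),\tilde{u}_2(0))$, which is equation (\ref{eq_ideal}) for $n = 1$. For $2 \le n \le M$, the field $\tilde{u}$ inherits equations (\ref{eq_ideal}) from $u$. Indeed, the steps match because $2\tau_m\tau_n = \tau_{n+m-1}$, the parities match because $t/\tau_{n+m-1}$ is even, and the modified site does not enter these equations. Finally, $\tilde{u}_{M+1}(j\tau_{M+1}) = x_{J+j}$ and $\tilde{u}_n = 0$ for $n > M+1$.

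Thus, up to time $\tau_1$, the field $\tilde{u}$ is the regularized solution with cutoff $M$, initial values $u_m(t),\ldots,u_N(t)$ and noise $x_J,x_{J+1},\ldots$. These initial values are among the conditioning variables. The conditioning variables depend only on $x_j$ with $j < J$, since (\ref{eq_ideal}) refers to strictly earlier times. Hence, they are independent of $x_J,x_{J+1},\ldots$, and (\ref{eq_step}) follows from the definition of $\Psi^{(M)}$.
\end{proof}

The restriction $n \le N$ in the conditioning matters: the variable $u_{N+1}(t) = x_J$ affects the next step, while the kernel averages over it. This causes no difficulty below, because a test function involves only scales $n \le N$ once $N$ is large.

\section{Spontaneously stochastic solutions}\label{sec_main}

The hypothesis of the theorem is the following type of convergence.

\begin{definition}[\cite{karr,MR}]
\label{def_conv}
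For probability kernels on $X^{\mathbb{N}}$, we write $\Psi^{(N)} \to \Psi^\infty$ if $\Psi^{(N)}(\cdot|a^{(N)})$ converges weakly to $\Psi^\infty(\cdot|a)$ whenever $a^{(N)} \to a$.
\end{definition}

To state the conclusions in the notation of \cite{MR}, let $\Sigma_+$, $\Sigma_-$, $B_b$ and $\Xi$ be the Dirac kernels of the maps
\begin{equation}
\begin{array}{ll}
\sigma_+(a) = (a_2,a_3,\ldots), &
\sigma_-(a) = (0,a_1,a_2,\ldots), \\[4pt]
\beta_b(a) = \big(g(b,a_1),0,0,\ldots\big), \quad &
\xi(a) = \big(f(a_1,a_2),g(a_1,a_2),0,0,\ldots\big).
\end{array}
\end{equation}
Kernels are composed as $(\Psi' \circ \Psi)(A|a) = \int \Psi'(A|y)\Psi(dy|a)$. The convolution $(\Psi * B_b)(\cdot|a)$ is the distribution of $y+\beta_b(a)$ with $y$ drawn from $\Psi(\cdot|a)$, and similarly for $\Psi * \Xi$.

\begin{theorem}[Spontaneous stochasticity]
\label{th_main}
Assume that $\Psi^{(N)} \to \Psi^\infty$. For arbitrary initial and boundary conditions:
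\begin{itemize}
\item[(a)] The measures $\mathcal{P}^{(N)}$ converge weakly to a probability measure $\mathcal{P}^\infty$ supported on weak solutions of the ideal system.
\item[(b)] Under $\mathcal{P}^\infty$, the states at integer times form a Markov chain, whose transition from $t$ to $t+1$ has the kernel $\Phi^\infty_{b_t}$, where $\Phi^\infty_b = (\Psi^\infty \circ \Psi^\infty) * B_b$. In particular, the distribution $P^\infty_t(\cdot|a)$ of $u(t)$ is given by
\begin{equation}
\label{eq_int}
P^\infty_t = \Phi^\infty_{b_{t-1}} \circ \cdots \circ \Phi^\infty_{b_0}, \quad t \in \mathbb{N}.
\end{equation}
\item[(c)] At a non-integer time $t$ of the lattice,
\begin{equation}
\label{eq_frac}
P^\infty_t = \Psi^\infty \circ \Sigma_+^{\kappa(t)-\kappa(s)} \circ P^\infty_s, \quad s = t-\tau_{\kappa(t)}.
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem~2]{MR}, with (\ref{eq_frac}) combining the two cases of the limiting formula in \cite[Proposition~9]{MR}. We do not need to assume that $\Psi^\infty$ is a fixed point of the RG operator.

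We use one elementary lemma, which is a version of the extended continuous mapping theorem; see \cite{bill,serfozo}. We include its proof by the standard device of Lipschitz envelopes.

\begin{lemma}
\label{lem}
Let $\nu_N \to \nu$ be weakly convergent probability measures on a metric space $(S,d)$. Let $h_N: S \to [-1,1]$ be Borel functions such that $h_N(z_N) \to h(z)$ whenever $z_N \to z$. Then $\int h_N\, d\nu_N \to \int h\, d\nu$.
\end{lemma}

\begin{proof}
The assumption means that $h_N(w) \to h(z)$ as $N \to \infty$ and $w \to z$ jointly, since a sequence given along some indices $N$ can be completed with the value $z$. Consider
\begin{equation}
H_k(z) = \sup_{N \ge k,\ w \in S} \big[h_N(w)-k\,d(z,w)\big].
\end{equation}
This function is $k$-Lipschitz, and $h_N \le H_k \le 1$ for $N \ge k$. Only points with $d(z,w) \le 2/k$ matter in the supremum, so $H_k \to h$ pointwise. Hence, $\limsup_N \int h_N\, d\nu_N \le \int H_k\, d\nu$, and the right-hand side tends to $\int h\, d\nu$ by bounded convergence. The same argument for $-h_N$ gives the lower bound.
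\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Fix $m \in \mathbb{N}$ and consider $N \ge m$. For $t \in \tau_m\mathbb{N}_0$, let
\begin{equation}
Z_t = \big(u(0),u(\tau_m),u(2\tau_m),\ldots,u(t)\big)
\end{equation}
be the history on the grid with step $\tau_m$. It contains the tail $U_m(t)$, which we write as $\pi(Z_t)$. The next history $Z_{t+\tau_m}$ of the regularized solution is a continuous function of the pair $(Z_t,Y_m(t))$, and this function does not depend on $N$. Indeed, the new variables with $n \ge m$ are given by (\ref{eq_UY}), and those with $n < m$ by (\ref{eq_ideal}). Apart from $Y_m(t)$, these formulas involve only boundary values and variables at grid times not exceeding $t$.

We show by induction that $Z_t$ converges in distribution as $N \to \infty$. The initial state $Z_0$ converges to $a$. Suppose that the distributions $\nu_N$ of $Z_t$ converge to $\nu$, and let $\varphi(z,y)$ be a test function. For large $N$, it depends on $z$ only through scales $n \le N$. Then Proposition~\ref{prop_step} gives
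\begin{equation}
\label{eq_cond}
\int \varphi\big(Z_t,Y_m(t)\big)\, d\mathcal{P}^{(N)} = \int h_N\, d\nu_N, \quad
h_N(z) = \int \varphi(z,y)\, \Psi^{(N-m+1)}\big(dy|\pi(z)\big).
\end{equation}
If $z_N \to z$, then $\varphi(z_N,y) \to \varphi(z,y)$ uniformly in $y$, and Definition~\ref{def_conv} yields $h_N(z_N) \to \int \varphi(z,y)\Psi^\infty(dy|\pi(z))$. By Lemma~\ref{lem}, the distribution of the pair $(Z_t,Y_m(t))$ converges to
\begin{equation}
\label{eq_pair}
\nu(dz)\, \Psi^\infty\big(dy|\pi(z)\big).
\end{equation}
Its continuous image $Z_{t+\tau_m}$ also converges in distribution, which completes the induction.

(a) Every finite set of sites is covered by $Z_t$ for some $m$ and $t$. Thus, all finite-dimensional distributions of $\mathcal{P}^{(N)}$ converge. Their limits are consistent, because projections are continuous, and so they define a probability measure $\mathcal{P}^\infty$. Integrals of test functions converge, that is, $\mathcal{P}^{(N)} \to \mathcal{P}^\infty$. Each of the countably many equations of the ideal system defines a closed set, which has probability one under $\mathcal{P}^{(N)}$ for large $N$, and hence under $\mathcal{P}^\infty$. The intersection of these sets is the set of weak solutions.

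The pair $(Z_t,Y_m(t))$ is a continuous function of the field, so its distribution under $\mathcal{P}^\infty$ is (\ref{eq_pair}). In other words, for every $(m,t) \in \mathcal{L}$,
\begin{equation}
\label{eq_rule}
\mathcal{P}^\infty\big(Y_m(t) \in \cdot \,|\, Z_t\big) = \Psi^\infty\big(\cdot \,|\, U_m(t)\big).
\end{equation}

(b) Take $m = 1$ and $t \in \mathbb{N}_0$. By (\ref{eq_gamma}) and (\ref{eq_UY}),
\begin{equation}
u(t+\tau_1) = Y_1(t), \quad
u(t+1) = Y_1(t+\tau_1)+\beta_{b_t}\big(u(t)\big).
\end{equation}
Applying (\ref{eq_rule}) at times $t$ and $t+\tau_1$, we find that the conditional distribution of $u(t+1)$ given $Z_t$ is $\Phi^\infty_{b_t}(\cdot|u(t))$.

(c) Take $m = \kappa(t)$. Then $t/\tau_m$ is odd, so $\gamma_m(s) = 0$ and $u(t) = Y_m(s)$. Since $U_m(s) = \sigma_+^{m-\kappa(s)}(u(s))$, formula (\ref{eq_frac}) is the expectation of (\ref{eq_rule}) at time $s$.
\end{proof}

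In particular, $u(\tau_1)$ has the limiting distribution $\Psi^\infty(\cdot|a)$. If this is not a Dirac measure for some $a$, then the system is spontaneously stochastic.

\section{RG dynamics and deterministic inviscid limit}\label{sec_RG}

The RG operator has played no role so far. It appears when we make two steps on the grid with $m = 2$.

\begin{corollary}[RG equation]
\label{cor_RG}
Let $\mathfrak{R}_g[\Psi] = (\Sigma_- \circ \Psi \circ \Psi \circ \Sigma_+) * \Xi$. Then $\Psi^{(N+1)} = \mathfrak{R}_g[\Psi^{(N)}]$ for all $N \in \mathbb{N}$. If $\Psi^{(N)} \to \Psi^\infty$, then $\Psi^\infty = \mathfrak{R}_g[\Psi^\infty]$.
\end{corollary}

\begin{proof}
For the cutoff $N+1$, relations (\ref{eq_ideal})--(\ref{eq_UY}) give
\begin{equation}
U_2(\tau_2) = Y_2(0), \quad
u(\tau_1) = \sigma_-\big(Y_2(\tau_2)\big)+\xi(a).
\end{equation}
By Proposition~\ref{prop_step} at times $0$ and $\tau_2$, the distribution of $Y_2(\tau_2)$ is $(\Psi^{(N)} \circ \Psi^{(N)})(\cdot|\sigma_+(a))$. This proves the first claim. The same computation under $\mathcal{P}^\infty$, using (\ref{eq_rule}), proves the second.
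\end{proof}

The deterministic regularization of \cite{MR} is the case $x_j \equiv 0$. We denote its solution by $u^{(N)}$ and its flow map by $\psi^{(N)}: a \mapsto u^{(N)}(\tau_1)$. Then $\Psi^{(N)}$ is the Dirac kernel of $\psi^{(N)}$, and Corollary~\ref{cor_RG} reads
\begin{equation}
\label{eq_RGdet}
\psi^{(N+1)} = \sigma_- \circ \psi^{(N)} \circ \psi^{(N)} \circ \sigma_+ +\xi.
\end{equation}
We now recover \cite[Theorem~1]{MR}.

\begin{corollary}[Inviscid limit]
\label{cor_det}
Assume that $\psi^{(N)}(a^{(N)}) \to \psi^\infty(a)$ whenever $a^{(N)} \to a$. Then $\psi^\infty$ is a fixed point of (\ref{eq_RGdet}). For arbitrary initial and boundary conditions, $u^{(N)}$ converges at every site to a weak solution $u^\infty$, which satisfies
\begin{equation}
u^\infty(t+1) = \big(\psi^\infty \circ \psi^\infty+\beta_{b_t}\big)\big(u^\infty(t)\big), \quad t \in \mathbb{N}_0.
\end{equation}
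At non-integer times, $u^\infty(t) = \psi^\infty \circ \sigma_+^{\kappa(t)-\kappa(s)}(u^\infty(s))$ with $s = t-\tau_{\kappa(t)}$.
\end{corollary}

\begin{proof}
Theorem~\ref{th_main} applies with the Dirac kernel of $\psi^\infty$, and each $\mathcal{P}^{(N)}$ is the Dirac measure at $u^{(N)}$. Let $u^\infty$ be a point in the support of $\mathcal{P}^\infty$. By the portmanteau theorem, every open neighborhood of $u^\infty$ contains $u^{(N)}$ for all large $N$. Hence, $u^{(N)} \to u^\infty$, and $\mathcal{P}^\infty$ is the Dirac measure at $u^\infty$. The remaining claims are Theorem~\ref{th_main} and Corollary~\ref{cor_RG} written for Dirac kernels.
\end{proof}

\section{Discussion}\label{sec_disc}

The times of a multi-scale lattice are dense, so there is no next time to which an induction could proceed. Weak convergence, however, concerns only finitely many sites at once, and these lie on a uniform grid. Scale invariance says that one step on this grid is the large-scale step of a system with a smaller cutoff number, which is exactly the object controlled by the hypothesis. For this reason, integer and fractional times need no separate convergence arguments, and no tightness estimate is required.

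The induction also constructs the limit. Starting from $a$, formula (\ref{eq_pair}) determines all joint distributions of $\mathcal{P}^\infty$ from the kernel $\Psi^\infty$ and the ideal system. Thus, two regularizations with the same limiting kernel select the same process on the whole lattice, which is the universality property of \cite{MR}. As in that work, convergence of the kernels is an assumption, to be verified for each particular model.

\section{Appendix}

\subsection{General regularizations}

The universality statements of \cite{MR} allow other dynamics at the regularized scales. All our results hold for the regularization generated by an arbitrary probability kernel $K$ on $X^{\mathbb{N}}$ in the following way. Start from $u(0) = a$. At each time $t \in \tau_N\mathbb{N}_0$, draw $Y_N(t)$ from $K(\cdot|U_N(t))$ conditionally on the past. Recover $U_N(t+\tau_N)$ from (\ref{eq_UY}), and use (\ref{eq_ideal}) for the scales $n < N$. Sites at all other times have $n > N$, and we assign zero values to them. This construction gives $\Psi^{(1)} = K$. The regularization by a map $\psi_{\mathrm{reg}}$ in \cite[Section~4]{MR} corresponds to the Dirac kernel of $a \mapsto \big(f(a_1,a_2),\psi_{\mathrm{reg}}(a_2,a_3,\ldots)\big)$.

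Proposition~\ref{prop_step} now holds with conditioning on all variables at times $s \le t$. For $m = N$, this is the definition. For $m < N$, the rescaled field (\ref{eq_rescale}) satisfies (\ref{eq_ideal}) for $n < M$, as before. Since $M \ge 2$, its tails are $\tilde{U}_M(s) = U_N(t+2\tau_m s)$ and $\tilde{Y}_M(s) = Y_N(t+2\tau_m s)$ for $s < \tau_1$, so they are advanced by $K$. Given the past, $\tilde{u}$ is therefore distributed as the solution with cutoff $M$ and initial state $U_m(t)$, which yields (\ref{eq_step}).

Apart from Proposition~\ref{prop_step}, the proofs in Sections~\ref{sec_main} and \ref{sec_RG} use only the initial conditions for $n \le N$ and equations (\ref{eq_ideal}) for $n < N$. Hence, they apply without change.

\end{document}
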